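\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assum}{Assumptions}

\begin{document}
\title{Identifiability of Deep Generative Models with\\ Gaussian Priors and Smooth Nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

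\begin{abstract}
Does the distribution obtained by feeding Gaussian noise through a neural network determine the map that the network computes? The answer is known to be \emph{yes, up to an affine change of the latent variable}, for injective piecewise affine networks, and \emph{no} for general analytic maps. We settle the question for networks with the tanh, logistic, softplus, SiLU, Mish, and GELU nonlinearities. For a Gaussian or Gaussian mixture prior, the generated distribution determines the latent dimension, and it determines the map up to an affine change of variable. This change is orthogonal if the prior is standard Gaussian. Depth, width, connectivity, and weights are arbitrary and unknown, and the only assumption is that the Jacobian has full column rank at one point. In particular, the networks need not be injective, and no auxiliary variable is observed. The same statement is false for ReLU networks and for gated networks.
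\end{abstract}

\section{Introduction}

Variational autoencoders \cite{KW} and generative adversarial networks \cite{GAN} describe data as the image of a simple latent random vector under a neural network. The latent coordinates are often used as a representation of the data, and one would like to know whether the data distribution determines them. To state this question precisely, we first fix the networks and the models.

\begin{definition}[Neural network]\label{def:net}
Let $\cF$ be a set of functions $\R\to\R$. An \emph{$\cF$-network} with $J\ge0$ neurons computes, from $z\in\R^d$, the quantities
\begin{equation}\label{eq:net}
b_j=\ell_j(z)+\sum_{l<j}w_{jl}s_l,\qquad s_j=\sigma_j(b_j)\quad(1\le j\le J),\qquad f(z)=\ell_0(z)+\sum_{j=1}^J s_jw_j .
\end{equation}
Here $\sigma_j\in\cF$, $w_{jl}\in\R$, $w_j\in\R^n$, and the maps $\ell_j:\R^d\to\R$ and $\ell_0:\R^d\to\R^n$ are affine. We call $b_j$ the \emph{preactivation} and $s_j$ the \emph{activation} of neuron $j$. The map $f$ is also referred to as an $\cF$-network.
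\end{definition}

\noindent Fully connected, convolutional, and residual architectures are all of this form.

\begin{definition}[Generative model]
An \emph{$\cF$-model} is a pair $(f,\mu)$, where $f:\R^d\to\R^n$ is an $\cF$-network and the \emph{prior} $\mu$ is a finite mixture of Gaussians on $\R^d$ with nonsingular covariances. It generates the distribution $f_\#\mu$ of $f(Z)$, $Z\sim\mu$. The model is \emph{non-degenerate} if the Jacobian $Df$ has rank $d$ at some point.
\end{definition}

\noindent A single Gaussian is allowed as prior. For a nonconstant analytic nonlinearity, non-degeneracy holds whenever $f$ is injective. It also holds for almost all weights of a fully connected architecture whose layers have width at least $d$.

\begin{definition}[Identifiability]
A class of models is \emph{identifiable up to affine maps} if, for any members $(f,\mu)$ and $(g,\nu)$ with $f_\#\mu=g_\#\nu$, the latent dimensions agree and $g=f\circ A$ for an invertible affine map $A$.
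\end{definition}

\noindent The affine ambiguity is unavoidable, as $(f\circ A,(A^{-1})_\#\mu)$ and $(f,\mu)$ generate the same distribution.

If $f$ ranges over all smooth, or all analytic, diffeomorphisms, identifiability fails, because many nonlinear maps preserve a Gaussian measure \cite{HP,Loc}. Much of the literature therefore assumes that an auxiliary variable is observed along with the data \cite{Khe}. The question of identifiability without such information was raised in \cite{WBC}. Kivva, Rajendran, Ravikumar, and Aragam \cite{Kiv} gave a partial answer by proving identifiability up to affine maps under the following conditions.

\begin{assum}[The conditions of Kivva et al.]\label{ass}\hfil
\begin{enumerate}[(i)]
\item The prior is a finite Gaussian mixture.
\item The map $f$ is continuous and piecewise affine.
\item The map $f$ is injective.
\end{enumerate}
\end{assum}

\noindent They also treat weakened forms of (iii). Wu \cite{Wu} admits discontinuous and non-injective maps under symmetry-breaking conditions, but these maps are still piecewise affine. This property matters because a piecewise affine image of a Gaussian mixture is locally a Gaussian mixture.

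For smooth nonlinearities there is no such local description. Manring and Huang \cite{MH} prove identifiability for analytic diffeomorphisms when the prior has kinks, as the Laplace distribution does, and they point out that their theorem fails for Gaussian priors. Chen, Li, Li, and Zhang \cite{CLLZ} recover quadratic and certain low-rank polynomial maps from their Gaussian images, after a random perturbation of the coefficients. The results of Fefferman \cite{Fef} and of Vla\v{c}i\'c and B\"olcskei \cite{VB1,VB2} apply to deep smooth networks, but they start from knowledge of the function $f$. To our knowledge, identifiability has remained open for the basic combination of a Gaussian prior and a deep network with a standard smooth nonlinearity, even for injective networks. This is the problem we solve.

\section{Contributions}

Two examples show that the answer must depend on the nonlinearity. In both, $Z$ is standard Gaussian.

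First, identify $\R^2$ with $\C$ and let
\[
f(z)=(1+i|z|^2)z,\qquad g(z)=(1-i|z|^2)z .
\]
These polynomial diffeomorphisms commute with rotations and satisfy $|f|=|g|$, so $f(Z)$ and $g(Z)$ have the same law. If $g=f\circ A$ with $A$ affine, then the values and derivatives at $0$ force $A=\mathrm{id}$, which is absurd. Now $\mathrm{SiLU}(x)=x/(1+e^{-x})$ satisfies $\mathrm{SiLU}(a)b-\mathrm{SiLU}(-a)b=ab$. Networks of gated (SwiGLU) units therefore compute all polynomials, and they are not identifiable even when injective.

Second, let $f:\R\to\R$ be continuous and piecewise affine, with nonzero slopes and $f(1)=f(-1)$. Suppose that $f$ is even neither on $[-1,1]$ nor on its complement. Put $g(z)=f(-z)$ for $|z|\le1$, and $g(z)=f(z)$ otherwise. Then $f$ and $g$ are ReLU networks, $f(Z)$ and $g(Z)$ have the same law, and $g\ne f(\pm\,\cdot)$. So Assumption \ref{ass}(iii) cannot simply be dropped for ReLU networks.

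Neither phenomenon occurs for the following nonlinearities. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function.

\begin{definition}[Admissible families]
Let $\cS$ be the set of all functions
\begin{equation}\label{eq:S}
\sigma(x)=xR_1(e^x)+R_0(e^x),
\end{equation}
where $R_0,R_1$ are real rational functions that are bounded on $(0,\infty)$ and whose complex poles are all simple. The \emph{admissible families} are $\cS$, $\{\log(1+e^x)\}$ (softplus), and $\{x\Phi(x)\}$ (GELU).
\end{definition}

\noindent The set $\cS$ is a translation-invariant vector space. It contains $\tanh$, the logistic function, SiLU, and $\mathrm{Mish}(x)=x\tanh\log(1+e^x)$. An $\cS$-network may mix these freely.

Let $\Sym(f)$ be the group of invertible affine maps $T$ with $f\circ T=f$. Our main result describes exactly when two models generate the same distribution.

\begin{theorem}[Uniqueness Theorem]\label{thm:uniq}
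Let $\cF$ be admissible, and let $(f,\mu)$ and $(g,\nu)$ be non-degenerate $\cF$-models with $f:\R^d\to\R^n$ and $g:\R^{d'}\to\R^n$. Then $\Sym(f)$ is finite. Moreover, $f_\#\mu=g_\#\nu$ if and only if $d=d'$ and there is an invertible affine map $A$ such that
\begin{equation}\label{eq:equiv}
g=f\circ A\qquad\text{and}\qquad \sum_{T\in\Sym(f)}T_\#\mu=\sum_{T\in\Sym(f)}(TA)_\#\nu .
\end{equation}
\end{theorem}

\noindent The two architectures are unrelated, the numbers of mixture components are unknown, and there is no exceptional set of weights.

\begin{cor}\label{cor}
Let $(f,\mu)$ and $(g,\nu)$ be as in Theorem \ref{thm:uniq}, with $f_\#\mu=g_\#\nu$.
\begin{enumerate}[(i)]
\item If $\mu$ and $\nu$ are standard Gaussian, then $g=f\circ O$ for an orthogonal matrix $O$.
\item If $\Sym(f)$ is trivial, for instance if $f$ is injective, then $\mu=A_\#\nu$. If in addition both priors have independent coordinates, and at most one coordinate of $\mu$ is Gaussian, then $A$ only permutes, rescales, and shifts coordinates.
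\item If $n>\max\{d,d'\}$, the hypothesis $f_\#\mu=g_\#\nu$ can be replaced by $f_\#\mu*N(0,\tau I)=g_\#\nu*N(0,\tau'I)$ with $\tau,\tau'\ge0$. In that case also $\tau=\tau'$.
\end{enumerate}
\end{cor}

\noindent Parts (i) and (iii) cover the standard variational autoencoder with unknown noise level. Part (ii) concerns nonlinear independent component analysis. Once the map is identified, the results of \cite{Fef,VB2} apply to the weights of $\tanh$ networks.

The theorem does not treat degenerate models, and it does not compare networks from different admissible families. It is also a statement about exact equality. Networks approximate the maps in our first example, so no stability estimate can hold uniformly over all architectures.

We derive Theorem \ref{thm:uniq} from a result on the individual terms of the change-of-variables formula.

\begin{definition}[Chart]
Fix $y_0\in\R^d$. An \emph{$\cF$-chart} is the germ at $y_0$ of a real analytic map $z=z(y)$ such that $f(z(y))=y$ for some $\cF$-network $f:\R^d\to\R^d$. Charts $z$ and $z'$ are \emph{equivalent} if $z'=A\circ z$ for an invertible affine map $A$.
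\end{definition}

\begin{theorem}[Linear Independence Theorem]\label{thm:li}
Let $\cF$ be admissible, and let $z^1,\dots,z^m$ be pairwise inequivalent $\cF$-charts at $y_0$. Let $\phi_1,\dots,\phi_m$ be nonzero real linear combinations of Gaussian densities on $\R^d$. Then the germs $\phi_i(z^i)\det Dz^i$, $1\le i\le m$, are linearly independent over $\R$.
\end{theorem}

The plan of the proof resembles that of Vla\v{c}i\'c and B\"olcskei \cite{VB1}, whom we follow in using poles. They reduce identifiability of weights to a linear independence theorem, which they prove by amalgamation, input splitting, and input anchoring. Here the functions to be separated involve local \emph{inverses} of networks, and the steps take the following form.

\emph{Amalgamation.} The networks share their output $y$, so we glue them along the output. All their neurons become functions of $y$.

\emph{Input splitting.} In \cite{VB1}, the imaginary period of the nonlinearity and Kronecker's theorem turn rationally independent weights into independent inputs. We do the same for rationally independent preactivations, with Ax's theorem \cite{Ax} in place of Kronecker's. The exponentials in \eqref{eq:S} become free variables, and with these held fixed every network is affine. This is our substitute for Assumption \ref{ass}(ii).

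\emph{Anchoring.} If the free variables can be moved without changing the chart, we send them to a limit in which a neuron becomes affine. This is impossible in a network of minimal size.

\emph{Poles.} The positive definite quadratic form in a Gaussian exponent turns simple poles of the nonlinearity into double poles that cannot cancel. This excludes twists like the one in our first example. The use of complex singularities to identify networks goes back to \cite{Fef}.

All four steps are used for $\cS$. For softplus and GELU, the first two suffice. Section III introduces amalgams. Section IV states the tools from differential algebra, which are proved in the Appendix. Section V studies a single $\cS$-chart, and Section VI proves the main results.

\section{Charts and their amalgams}

Let $\cM$ be the field of germs at $y_0$ of meromorphic functions of $y=(y_1,\dots,y_d)\in\C^d$, and let $\partial_k=\partial/\partial y_k$. Let $\mm\subset\cM$ be the space of real analytic germs that vanish at $y_0$. For a real analytic germ $u$ we put $u^\circ=u-u(y_0)\in\mm$. Given a chart $z$ and a network $f$ with $f(z)=y$, we regard the preactivations and activations of $f$ as elements of $\cM$ by substituting $z=z(y)$.

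\begin{definition}[Amalgam]
Let $z^1,\dots,z^m$ be charts with networks $f_1,\dots,f_m$. Their \emph{amalgam} is the real vector space $W\subset\cM$ spanned by $1$, the coordinates of all $z^i$, and the activations of all $f_i$.
\end{definition}

\noindent By \eqref{eq:net}, $W$ contains $y_1,\dots,y_d$ and all preactivations.

\begin{lemma}\label{lem:amalgam}\hfil
\begin{enumerate}[(i)]
\item Each coordinate of a chart is a real linear combination of $1$, the $y_k$, and the preactivations and activations of its network.
\item Let $\delta:W\to\cM$ be $\R$-linear with $\delta1=0$ and $\delta y=0$. Suppose that $\delta s=\sigma'(b)\,\delta b$ for every neuron $s=\sigma(b)$ of every $f_i$. Then $\delta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating $f(z)=y$ shows that $Df(z)$ is invertible.

(i) By \eqref{eq:net}, the $\ell_j(z)$ and the coordinates of $\ell_0(z)$ are combinations of the stated kind. Their linear parts span all linear forms, since otherwise $f$ would be constant in some direction.

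(ii) The hypotheses are the recursion of the chain rule, so $0=\delta y=Df_i(z^i)\,\delta z^i$. Thus $\delta z^i=0$, and the same recursion gives $\delta s=0$ for each neuron.
\end{proof}

\section{Auxiliary results from differential algebra and Ax's theorem}

We write $\td$ for transcendence degree over $\C$. The letters $V$ and $H$ denote finite-dimensional $\Q$-subspaces of $\mm$. Their dimensions, duals $V^*$, and annihilators $H^\perp$ are taken over $\Q$. Define the fields
\[
\kk_V=\C(e^v:v\in V),\qquad K_V=\C(y,\,v,\,e^v:v\in V).
\]
The first lemma is a form of Ax's theorem \cite{Ax}.

\begin{lemma}\label{lem:ax}
For every $V$ we have $\td K_V\ge d+\dim V$.
\end{lemma}

We call $V$ \emph{self-sufficient} if equality holds. This notion and the derivations below are familiar from the theory of exponential differential equations; see \cite{Kir}.

\begin{lemma}\label{lem:der}
Let $V$ be self-sufficient.
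\begin{enumerate}[(i)]
\item For each $\lambda\in V^*$ there is a unique $\C$-linear derivation $\xi_\lambda:K_V\to\cM$ with
\begin{equation}\label{eq:xi}
\xi_\lambda y=0,\qquad \xi_\lambda e^v=e^v\big(\xi_\lambda v+\lambda(v)\big)\quad(v\in V).
\end{equation}
It depends linearly on $\lambda$. All the $\xi_\lambda$ and $\partial_k$ map $K_V$ into itself and commute with one another.
\item For $H\subset V$, the common kernel of the $\xi_\lambda$, $\lambda\in H^\perp$, has transcendence degree at most $d+\dim H$.
\item Sums of self-sufficient spaces are self-sufficient, and so is $V+\Q q$ for $q\in K_V\cap\mm$. If $H\subset V$ is self-sufficient, then $\xi_\lambda$ restricts to $\xi_{\lambda|_H}$ on $K_H$. In particular, it vanishes on $K_H$ when $\lambda\in H^\perp$.
\item If $q_1,\dots,q_m\in K_V\cap\mm$ are distinct modulo $V$, then $e^{q_1},\dots,e^{q_m}$ are linearly independent over $K_V$.
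\end{enumerate}
\end{lemma}

\noindent The derivation $\xi_\lambda$ generates the replacement of $e^v$ by $e^{v+\epsilon\lambda(v)}$ at fixed $y$. It is thus an infinitesimal version of the shifts by imaginary periods in \cite{VB1}. The case $V=0$ of (iv) contains the classical fact that distinct Gaussian densities are linearly independent.

\begin{lemma}\label{lem:hull}
Let $V$ be self-sufficient and $p\in K_V$. Define $H\subset V$ by $H^\perp=\{\lambda\in V^*:\xi_\lambda p=0\}$. Then $H$ is self-sufficient.
\end{lemma}

For GELU we need a version of Lemma \ref{lem:ax} that includes $\Phi$. It is in the spirit of the Ax--Schanuel theorems of \cite{BCFN}, and we prove it directly.

\begin{lemma}\label{lem:erf}
Let $a_1,\dots,a_r$ be nonconstant real analytic germs with $a_j\neq\pm a_l$ for $j\ne l$. Suppose that $V$ contains $v_j=-\frac12(a_j^2)^\circ$ for all $j$. Then
\[
\td K_V\big(a_1,\dots,a_r,\Phi(a_1),\dots,\Phi(a_r)\big)\ge d+\dim V+r .
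\]
\end{lemma}

\section{Input splitting, anchoring, and the poles of a Gaussian exponent}

In this section we fix an $\cS$-chart $z$ and a network $f$ with $f(z)=y$. Let $\cN=\cN(z)$ be the space of germs $u(z)$, where $u$ is a scalar $\cS$-network. It is a real vector space, closed under composition with members of $\cS$. Since $\cS$ is translation invariant, we always normalize $\cS$-networks so that their preactivations lie in $\mm$. Put $\kk=\C(e^v:v\in\cN\cap\mm)$.

\begin{lemma}[Input splitting]\label{lem:split}
The $\Q$-span $V$ of the preactivations of $f$ is self-sufficient, and $K_V=\kk_V(z)$. Moreover, if $v_1,\dots,v_r\in\cN\cap\mm$ are linearly independent over $\Q$, then $z_1,\dots,z_d,e^{v_1},\dots,e^{v_r}$ are algebraically independent over $\C$.
\end{lemma}

\begin{proof}
By \eqref{eq:net} and \eqref{eq:S}, $K_V\subset\kk_V(z)$. Lemma \ref{lem:amalgam}(i) gives the reverse inclusion. So $K_V$ is algebraic over a field with $d+\dim V$ generators, namely the $z_k$ and the exponentials of any basis of $V$. By Lemma \ref{lem:ax}, these generators are algebraically independent and $V$ is self-sufficient. For the last claim, append to $f$ neurons that do not affect the output, so that $v_1,\dots,v_r$ occur as preactivations.
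\end{proof}

In particular, the $z_k$ are algebraically independent over $\kk$. Every $u\in\cN$ can be written uniquely as
\[
u=\alpha(u)\cdot z+\beta(u),\qquad \alpha(u)\in\kk^d,\quad\beta(u)\in\kk,
\]
where the dot denotes the standard bilinear product. Indeed, $\alpha$ and $\beta$ are $\R$-linear, and for $b\in\cN\cap\mm$ and $\sigma$ as in \eqref{eq:S} we have
\begin{equation}\label{eq:rec}
\alpha(\sigma(b))=R_1(e^b)\,\alpha(b),\qquad \beta(\sigma(b))=R_1(e^b)\,\beta(b)+R_0(e^b).
\end{equation}
We call $R_0(e^b)$ and $R_1(e^b)$ \emph{gates}. Note that $\beta(u)$ and the entries of $\alpha(u)$ are real-valued germs.

An $\cS$-network is \emph{minimal} if no $\cS$-network with fewer neurons computes the same map.

\begin{lemma}[Anchoring]\label{lem:anchor}
Let $f$ be minimal and let $V$ be as in Lemma \ref{lem:split}. If $\lambda\in V^*$ is nonzero, then $\xi_\lambda z\ne0$.
\end{lemma}

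\begin{proof}
Suppose that $\xi_\lambda z=0$. For $\epsilon\in\R$, let $f^\epsilon$ be obtained from $f$ by replacing each nonlinearity $\sigma_j(x)=xR_{j1}(e^x)+R_{j0}(e^x)$ with
\[
xR_{j1}\big(e^{x+\epsilon\lambda(b_j)}\big)+R_{j0}\big(e^{x+\epsilon\lambda(b_j)}\big).
\]
The map $E(u)=\sum_{n\ge0}\epsilon^n\xi_\lambda^nu/n!$ is a ring homomorphism $K_V\to K_V[[\epsilon]]$ that fixes $y$ and $z$. For $v\in V$ it satisfies
\[
E(e^v)=e^v\exp\big(E(v)-v+\epsilon\lambda(v)\big),
\]
because by \eqref{eq:xi} both sides solve the same first-order linear differential equation in $\epsilon$, with the same initial value. By induction on $j$, $E(b_j)$ and $E(s_j)$ are the Taylor series in $\epsilon$ of the preactivation and activation of neuron $j$ of $f^\epsilon$ at the input $z$. Hence $f^\epsilon(z)$ has Taylor series $E(y)=y=f(z)$. As $f^\epsilon(z)$ is analytic in $(z,\epsilon)\in\R^{d+1}$, it follows that $f^\epsilon=f$ for all $\epsilon$.

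Now let $\epsilon\to\infty$. The $R_{j0},R_{j1}$ have finite limits at $0$ and $\infty$. So if $\lambda(b_j)\neq0$, the nonlinearity of neuron $j$ converges locally uniformly to an affine function. The other nonlinearities do not change. The limiting network computes $f$ and has at least one affine neuron. That neuron can be eliminated from \eqref{eq:net} by substitution, contradicting minimality.
\end{proof}

\begin{lemma}[Poles]\label{lem:poles}
Let $H\subset\cN\cap\mm$, $u\in\cN$, and $c\in\R$. If $\alpha(u)\cdot\alpha(u)-c\beta(u)\in\kk_H$, then $\alpha(u)\in\kk_H^d$.
\end{lemma}

\begin{proof}
Let $\cN_0$ be the space of affine functions of $z$. Let $\cN_{l+1}$ be spanned by $\cN_l$ and the $\sigma(b)$ with $\sigma\in\cS$ and $b\in\cN_l\cap\mm$. The \emph{level} of an element of $\cN$ is the least $l$ for which it lies in $\cN_l$. There is a finite set $B$ of nonzero elements of $\cN\cap\mm$ with the following property: each element of $B\cup\{u\}$ is an affine function plus a sum of terms $\sigma(b)$, where $b\in B$ has strictly lower level than that element.

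Choose a finitely generated group $\Gamma$ with $B\subset\Gamma\subset\cN\cap\mm$, large enough that
\[
\psi:=\alpha(u)\cdot\alpha(u)-c\beta(u)\in\C(e^{\Gamma\cap H}).
\]
As $\Gamma/(\Gamma\cap H)$ is torsion-free, a basis of $\Gamma\cap H$ extends to a basis of $\Gamma$. Let $t'$ be the exponentials of the former basis, and $t''$ those of the added elements. By Lemma \ref{lem:split}, $\C[e^\Gamma]$ is the ring of Laurent polynomials in the independent variables $t=(t',t'')$.

By partial fractions, every gate is a linear combination of $1$ and terms $1/(e^b-\zeta)$ with $b\in B$ and $\zeta\ne0$. So by \eqref{eq:rec}, each prime in a denominator of $\alpha(u)$ has the form $\pi=e^a-\zeta$, where $\zeta\neq0$ and $a$ is a primitive element of $\Gamma$ with a multiple in $B$. Fix such a $\pi$ with $a\notin H$, and let $\cO$ be the local ring at $\pi$. We will show that $\alpha(u)\in\cO^d$.

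We use the following observation.
\begin{equation}\label{eq:unit}
\text{If $\Gamma'\subset\Gamma$ is a subgroup and $\Gamma'\cap\Z a=0$, then all nonzero elements of $\C(e^{\Gamma'})$ are units of $\cO$.}
\end{equation}
Indeed, $\Gamma'$ injects into $\Gamma/\Z a$, so distinct monomials in $e^{\Gamma'}$ remain linearly independent modulo $\pi$. Consequently a gate at $b$ lies in $\cO$ if $b\notin\Z a$. If $b\in\Z a$, it lies in $\pi^{-1}\cO$, since its poles are simple. Also $\psi\in\cO$, by \eqref{eq:unit} with $\Gamma'=\Gamma\cap H$.

Next, let $\Gamma'$ be generated by the elements of $B$ of lower level than $a$. The $\cN_l$ are vector spaces, so $\Gamma'\cap\Z a=0$. By \eqref{eq:rec}, $\beta(a)$ and the entries of $\alpha(a)$ lie in $\C(e^{\Gamma'})\subset\cO$. The element $\alpha(a)\cdot\alpha(a)$ is a sum of squares of real germs. By \eqref{eq:unit}, it is therefore a unit of $\cO$ unless $\alpha(a)=0$.

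We claim that every $v\in B\cup\{u\}$ satisfies
\begin{equation}\label{eq:module}
\alpha(v)\in\cO^d+\pi^{-1}\cO\,\alpha(a),\qquad \beta(v)\in\pi^{-1}\cO .
\end{equation}
These conditions are linear and hold for affine functions. If $b\in B\cap\Z a$, they hold for $\sigma(b)$ by \eqref{eq:rec} and the preceding paragraph. If $b\in B\setminus\Z a$, they pass from $b$ to $\sigma(b)$, because the gates lie in $\cO$. The claim follows by induction on the level.

Write $\alpha(u)\in\pi^{-1}\kappa\,\alpha(a)+\cO^d$ with $\kappa\in\cO$. Then \eqref{eq:module} gives
\[
0\equiv\pi^2\psi\equiv\kappa^2\,\alpha(a)\cdot\alpha(a)\pmod{\pi}.
\]
So $\alpha(a)=0$ or $\pi$ divides $\kappa$. In either case $\alpha(u)\in\cO^d$.

Thus only primes with $a\in H$ occur in denominators, and each entry of $\alpha(u)$ is a Laurent polynomial in $t''$ over $\C(t')$. It is also a polynomial in the gates, so it is bounded on the positive orthant of $t$-space. A Laurent polynomial that is bounded on the positive orthant is constant. Applying this for each positive $t'$ at which the coefficients are defined, we obtain $\alpha(u)\in\C(t')^d\subset\kk_H^d$.
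\end{proof}

A \emph{Gaussian exponent} of a chart $z$ is a germ $q=Q(z)\in\mm$, where $Q$ is a real quadratic polynomial with negative definite Hessian. The next proposition says that networks which determine a Gaussian exponent algebraically already determine the chart.

\begin{prop}\label{prop:rigid}
Let $q$ be a Gaussian exponent of $z$. Let $h\in\cN$, $H\subset\cN\cap\mm$, and $U\subset\cN$. Suppose that $\td\kk_H(U)\le d+\dim H$ and that $q+h$ is algebraic over $\kk_H(U)$. Then there is $u\in U^d$ such that $u=Mz+r$ with $M\in GL_d(\kk_H)$ and $r\in\kk_H^d$.
\end{prop}

\begin{proof}
After a real linear change of $z$ and a change of $h$, we may assume that $\chi=z\cdot z+h$ is algebraic over $\kk_H(U)$.

Suppose that $\eta\in\kk^d$ satisfies $\eta\cdot\alpha(v)=0$ for all $v\in U$. The derivation $\eta\cdot\partial/\partial z$ of $\kk(z)$ over $\kk$ annihilates $\kk_H(U)$, and hence $\chi$. This reads $2\eta\cdot z+\eta\cdot\alpha(h)=0$, so $\eta=0$. We can therefore choose $u\in U^d$ with $u=Mz+r$, $M\in GL_d(\kk)$, and $r\in\kk^d$.

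The entries of $u$ are algebraically independent over $\kk$, so $\td\kk_H(u)=d+\dim H$. Thus $\chi$ is algebraic over $\kk_H(u)$. By Lemma \ref{lem:split}, $\kk(u)$ is a union of purely transcendental extensions of $\kk_H(u)$, whence $\chi\in\kk_H(u)$. As $\chi$ is a polynomial in $u$ over $\kk$, its coefficients lie in $\kk_H$.

The quadratic part of this polynomial has matrix $(MM^\top)^{-1}$. So the diagonal entries $\alpha(u_j)\cdot\alpha(u_j)$ of $MM^\top$ lie in $\kk_H$, and Lemma \ref{lem:poles} yields $M\in GL_d(\kk_H)$.

Put $\rho=M^{-1}r$ and expand $\chi$ in the variables $M^{-1}u=z+\rho$. Its linear and constant coefficients are
\[
\gamma=\alpha(h)-2\rho,\qquad \rho\cdot\rho-\alpha(h)\cdot\rho+\beta(h)=\tfrac14\gamma\cdot\gamma-\tfrac14\big(\alpha(h)\cdot\alpha(h)-4\beta(h)\big).
\]
They are defined over $\kk_H$, so Lemma \ref{lem:poles} gives $\alpha(h)\in\kk_H^d$. Hence $\rho\in\kk_H^d$ and $r\in\kk_H^d$.
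\end{proof}

\begin{prop}\label{prop:inj}
Let $f$ be minimal, let $V$ be as in Lemma \ref{lem:split}, and let $q$ be a Gaussian exponent of $z$. Put $\widehat V=V+\Q q$. If $\lambda\in\widehat V^*$ does not vanish on $V$, then $\xi_\lambda-c$ is injective on $K_Ve^q$ for every $c\in\Q$.
\end{prop}

\begin{proof}
The space $\widehat V$ is self-sufficient by Lemma \ref{lem:der}(iii). We have $q\notin V$, because $q$ has degree two in $z$ over $\kk$. For $P\in K_V$,
\begin{equation}\label{eq:action}
(\xi_\lambda-c)(Pe^q)=\big(\xi_\lambda P+P\,\xi_\lambda q+(\lambda(q)-c)P\big)e^q,
\end{equation}
and $\xi_\lambda P$, $\xi_\lambda q$ depend only on $\lambda|_V$. By altering $\lambda(q)$ we may thus assume that $c=0$.

Suppose that $\xi_\lambda p=0$ for a nonzero $p\in K_Ve^q$. Let $\widehat H\subset\widehat V$ be the self-sufficient space that Lemma \ref{lem:hull} associates with $p$, so that $\lambda\in\widehat H^\perp$. The functional $\lambda_0$ with $\lambda_0|_V=0$ and $\lambda_0(q)=1$ has $\xi_{\lambda_0}p=p\neq0$. Hence $\widehat H\not\subset V$, and $q+h\in\widehat H$ for some $h\in V$.

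Let $H=\widehat H\cap V$, so that $H^\perp=\widehat H^\perp+V^\perp$ in $\widehat V^*$. By Lemma \ref{lem:der}(iii), every $\xi_{\lambda'}$ with $\lambda'\in H^\perp$ annihilates $K_{\widehat H}\cap K_V$, a field that contains $K_H(q+h)$. Lemmas \ref{lem:ax} and \ref{lem:der}(ii) now give
\[
d+\dim H\le\td K_H\le\td K_H(q+h)\le d+\dim H .
\]
So Proposition \ref{prop:rigid} applies with $U=H\cup\{y_1,\dots,y_d\}$, and shows that $z\in K_H^d$. As $\lambda\in H^\perp$, we get $\xi_\lambda z=0$, contradicting Lemma \ref{lem:anchor}.
\end{proof}

\section{The main theorems}

\begin{proof}[Proof of Theorem \ref{thm:li}]
Suppose that there is a nontrivial linear relation. Expanding the $\phi_i$ into single Gaussians and renumbering, we obtain
\begin{equation}\label{eq:rel}
\sum_{i=1}^m p_i=0,\qquad p_i=c_i\,e^{q_i}\det Dz^i,\qquad c_i\in\R\setminus\{0\},
\end{equation}
with a new $m\geq1$. Here $q_i$ is a Gaussian exponent of $z^i$, any two of the charts are equal or inequivalent, and the pairs $(z^i,q_i)$ are distinct. Since distinct Gaussian densities are linearly independent,
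\begin{equation}\label{eq:same}
\text{no nonempty subsum of \eqref{eq:rel} that involves only one chart can vanish.}
\end{equation}
Let $f_i$ be a network with $f_i(z^i)=y$. We treat the three families in turn.

\emph{The case $\cF=\cS$.} Take each $f_i$ minimal, and let $V_i$ be the $\Q$-span of its preactivations. By Lemmas \ref{lem:split} and \ref{lem:der}, the space $V=\sum_i(V_i+\Q q_i)$ is self-sufficient, $q_i\in K_{V_i}$, and $p_i\in K_{V_i}e^{q_i}$.

Assume that $V_1$ has the largest dimension among the $V_i$, and let $I=\{i:V_i=V_1\}$. For each $j\notin I$ we have $V_1\not\subset V_j$, so we can choose $\lambda_j\in V^*$ that vanishes on $V_j$ but not on $V_1$. As in the classical elimination argument for ridge functions \cite{DS}, consider
\[
\Xi=\prod_{j\notin I}\big(\xi_{\lambda_j}-\lambda_j(q_j)\big).
\]
The factors commute. By \eqref{eq:action}, they preserve each space $K_{V_i}e^{q_i}$, and the factor with index $j$ annihilates $p_j$. By Proposition \ref{prop:inj}, $\Xi$ is injective on $K_{V_1}e^{q_1}$.

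Applying $\Xi$ to \eqref{eq:rel} gives $\sum_{i\in I}\Xi p_i=0$, where $\Xi p_i\in K_{V_1}e^{q_i}$. Let
\[
I'=\{i\in I:q_i-q_1\in V_1\}.
\]
Lemma \ref{lem:der}(iv) shows that $\sum_{i\in I'}\Xi p_i=0$. Since $\sum_{i\in I'}p_i$ lies in $K_{V_1}e^{q_1}$, injectivity yields $\sum_{i\in I'}p_i=0$.

Let $i\in I'$. The preactivations of $f_i$ lie in $V_1\subset\cN(z^1)$, so its activations lie in $\cN(z^1)$ too, as do the $y_k$. By Lemma \ref{lem:amalgam}(i), the coordinates of $z^i$ belong to $\cN(z^1)$. Apply Proposition \ref{prop:rigid} to the chart $z^1$, with $H=0$, $U=\{z^i_1,\dots,z^i_d\}$, $q=q_1$, and $h=q_i-q_1$. Its hypotheses hold because $q+h=q_i\in\C(z^i)$. We find that $z^i$ is an invertible affine function of $z^1$. The coefficients are real, as both charts are real. Hence $z^i=z^1$ for all $i\in I'$, contradicting \eqref{eq:same}.

\emph{An observation for the remaining cases.} Let $W$ be the amalgam of the charts, and let $1,x_1,\dots,x_N$ be a basis of $W$. Then
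\begin{equation}\label{eq:hess}
\text{if the $x_l$ are algebraically independent and $q_i-q_j\in W$, then $z^i=z^j$.}
\end{equation}
To see this, write $z^i=B_ix+r_i$, where $r_i\in\R^d$ and $B_i$ is a real matrix of rank $d$. As a polynomial in $x$, $q_i$ has Hessian $B_i^\top S_iB_i$ with $S_i$ negative definite. The kernel of this Hessian is $\ker B_i$. If $q_i-q_j$ is affine in $x$, then $\ker B_i=\ker B_j$. So the two charts are equivalent, and hence equal.

\emph{The case of softplus.} Let $V$ be the $\Q$-span of the germs $b^\circ$ and $s^\circ$, over all neurons $s=\sigma(b)$ of all $f_i$. By Lemma \ref{lem:amalgam}(i), $K_V=\kk_V(x)$.

Consider the pairs $(\vartheta,\delta)$ in which $\vartheta:\kk_V\to\cM$ is a $\C$-linear derivation and $\delta:W\to\cM$ is $\R$-linear with $\delta1=0$. They form an $\cM$-vector space of dimension $\td\kk_V+N$. Impose the conditions
\[
\delta y=0,\qquad \delta v=e^{-v}\vartheta(e^v)\quad(v\in V),
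\]
which amount to $d+\dim V$ linear equations. Applying $\vartheta$ to $e^s=1+e^b$ then gives $\delta s=\sigma'(b)\,\delta b$. By Lemma \ref{lem:amalgam}(ii), $\delta=0$, and so $\vartheta=0$. Together with Lemma \ref{lem:ax}, this shows that
\[
\td\kk_V+N\le d+\dim V\le\td\kk_V(x)\le\td\kk_V+N .
\]
Thus $V$ is self-sufficient and the $x_l$ are algebraically independent. We have $q_i\in K_V$ and $p_i\in K_Ve^{q_i}$. By Lemma \ref{lem:der}(iv), the terms of \eqref{eq:rel} with $q_i-q_1\in V$ sum to zero. By \eqref{eq:hess}, they all involve the chart $z^1$, contradicting \eqref{eq:same}.

\emph{The case of GELU.} From the nonconstant preactivations of all $f_i$, choose representatives $a_1,\dots,a_r$ up to sign. Put $v_j=-\frac12(a_j^2)^\circ$, and let $V$ be spanned by the $v_j$ and the $q_i$.

We have $\sigma(-a)=\sigma(a)-a$ and $\sigma'(-a)=1-\sigma'(a)$. So for an $\R$-linear $\delta:W\to\cM$ with $\delta1=0$, the $d+r$ equations $\delta y=0$ and $\delta\sigma(a_j)=\sigma'(a_j)\,\delta a_j$ imply all the hypotheses of Lemma \ref{lem:amalgam}(ii). Hence $N\le d+r$. On the other hand, $\kk_V(x)$ contains $K_V$, the $a_j$, and $\Phi(a_j)=\sigma(a_j)/a_j$. Lemma \ref{lem:erf} gives
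\[
\td\kk_V(x)\ge d+r+\dim V\ge N+\dim V .
\]
Therefore the $x_l$ and the exponentials of any basis of $V$ are algebraically independent. In particular, the germs $e^v$, $v\in V$, are linearly independent over $\C(x)$.

Fix $i$, and let $L$ be the set of those $j$ for which $a_j$ or $-a_j$ is a preactivation of $f_i$. By the chain rule, there is a nonzero real polynomial $G_i$ such that
\begin{equation}\label{eq:jac}
\det Df_i(z^i)=G_i\big((\sigma'(a_j))_{j\in L}\big),\qquad \sigma'(a_j)=\Phi(a_j)+\varphi(a_j(y_0))\,a_je^{v_j}.
\end{equation}
Let $V'$ be spanned by the $v_j$ with $j\in L$. The field $\kk_{V'}(z^i,(\Phi(a_j))_{j\in L})$ contains $y$ and the $a_j$, $j\in L$, by \eqref{eq:net}. By Lemma \ref{lem:erf}, its transcendence degree is at least $d+\dim V'+|L|$. So the $\Phi(a_j)$, $j\in L$, are algebraically independent, and $G_i((\Phi(a_j))_{j\in L})$ is a nonzero element of $\C(x)$.

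Each $v\in V$ is a real polynomial in $x$ of degree at most two, so its Laplacian $\Delta_xv$ is a real number. Order the group $V$ by the value of $-\Delta_xv$, breaking ties by any fixed group order. Then $v_j>0$, since $-\Delta_xv_j=|\nabla_xa_j|^2$. By \eqref{eq:jac}, $\det Df_i(z^i)$ is a $\C(x)$-linear combination of the $e^v$ whose least exponent is $0$.

Multiply \eqref{eq:rel} by $\prod_j\det Df_j(z^j)$. Since $\det Dz^i=1/\det Df_i(z^i)$, the $i$-th term becomes a $\C(x)$-linear combination of the $e^v$ with least exponent $q_i$. The smallest of the $q_i$ must therefore occur at least twice, say $q_i=q_j$ with $i\ne j$. By \eqref{eq:hess}, $z^i=z^j$. This contradicts the distinctness of the pairs $(z^i,q_i)$.
\end{proof}

It remains to pass from charts to distributions. As in \cite{Kiv}, we compare densities locally and then continue analytically. We need one finiteness fact. The real field with $\exp$ and $\Phi$ adjoined is o-minimal \cite{Wil}, and all our networks are definable in it. Hence the fibers of a fixed network have a uniformly bounded number of connected components \cite[Ch.~3]{vdD}.

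\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Suppose that $f_\#\mu=g_\#\nu$. For almost every linear map $P:\R^n\to\R^d$, the analytic function $\det D(Pf)$ is not identically zero. Its zero set is then null, and $(Pf)_\#\mu$ is absolutely continuous. If $d'<d$, the set $Pg(\R^{d'})$ would be null, which is impossible. By symmetry, $d=d'$. Fix $P$ such that neither $\det D(Pf)$ nor $\det D(Pg)$ vanishes identically.

By Sard's theorem, almost every $y\in\R^d$ is a regular value of both $Pf$ and $Pg$. The fibers over such values are discrete, so their sizes are uniformly bounded. Choose a common regular value $y_0$ that maximizes the sum of the two fiber sizes. This maximum is positive. On a small ball $Y$ around $y_0$, the inverse function theorem provides analytic local inverses $z^i$ of $Pf$, one through each point of the fiber, with disjoint images. It likewise provides local inverses $w^j$ of $Pg$. By maximality, these account for the entire fibers over almost every $y\in Y$.

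Let $\phi$ and $\psi$ be the densities of $\mu$ and $\nu$. Restricting $f_\#\mu=g_\#\nu$ to $P^{-1}(Y)$ gives
\[
\sum_i(f\circ z^i)_\#\big(\phi(z^i)|\det Dz^i|\,\dd y\big)=\sum_j(g\circ w^j)_\#\big(\psi(w^j)|\det Dw^j|\,\dd y\big).
\]
In particular, both sums are nonempty. The maps $f\circ z^i$ and $g\circ w^j$ are analytic right inverses of $P$ on $Y$. Any two of them are identical or agree only on a null set. Put $F=f\circ z^1$, and evaluate both sides on $F(Y')$ for Borel sets $Y'\subset Y$. We obtain
\begin{equation}\label{eq:dens}
\sum_{i:\,f\circ z^i=F}\phi(z^i)|\det Dz^i|=\sum_{j:\,g\circ w^j=F}\psi(w^j)|\det Dw^j|\qquad\text{on }Y.
\end{equation}
The determinants have constant signs. So by Theorem \ref{thm:li}, \eqref{eq:dens} holds separately for each equivalence class of charts.

Consider the class of $z^1$. If $z^i=Tz^1$ occurs on the left, with $T$ invertible and affine, then $f\circ T=f$ on an open set, and hence $T\in\Sym(f)$. Conversely, for each $T\in\Sym(f)$, the map $Tz^1$ is a local inverse of $Pf$ and occurs on the left. Distinct $T$ give distinct charts, so $\Sym(f)$ is finite. In the same way, the charts of this class on the right are exactly the $Sz^1$, where $S$ is invertible and affine and $g\circ S=f$. Dividing by $|\det Dz^1|$ and continuing analytically from $z^1(Y)$, we get
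\[
\sum_{T\in\Sym(f)}\phi(Tz)\,|\det DT|=\sum_{S:\,g\circ S=f}\psi(Sz)\,|\det DS|\qquad(z\in\R^d).
\]
The left side is positive, so at least one such $S$ exists. Call it $A^{-1}$. All the others are the maps $A^{-1}T$ with $T\in\Sym(f)$. Thus $g=f\circ A$, and the last display is the equality of the densities of the two sums in \eqref{eq:equiv}.

Taking $(g,\nu)=(f,\mu)$ above shows that $\Sym(f)$ is always finite. Finally, if \eqref{eq:equiv} holds, then applying $f_\#$ to its second identity gives $f_\#\mu=g_\#\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Distinct Gaussians are linearly independent, so \eqref{eq:equiv} gives $A_\#\mu=T_\#\mu$ for some $T\in\Sym(f)$. The affine map $O=T^{-1}A$ preserves the standard Gaussian and is therefore orthogonal. Also $f\circ O=f\circ A=g$.

(ii) The first claim is \eqref{eq:equiv}. After all coordinates are standardized, $A$ is an orthogonal matrix. By \cite{Com}, an orthogonal matrix that takes a random vector with independent nondegenerate coordinates, at most one of them Gaussian, to a vector with independent coordinates is a signed permutation.

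(iii) Say $\tau\le\tau'$. Dividing characteristic functions gives $f_\#\mu=g_\#\nu*N(0,(\tau'-\tau)I)$. The left side is carried by a null set, as $d<n$. Hence $\tau=\tau'$ and $f_\#\mu=g_\#\nu$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{KW} D. P. Kingma and M. Welling, ``Auto-encoding variational Bayes,'' in \emph{Proc. ICLR}, 2014.
\bibitem{GAN} I. Goodfellow et al., ``Generative adversarial nets,'' in \emph{Proc. NeurIPS}, 2014.
\bibitem{HP} A. Hyv\"arinen and P. Pajunen, ``Nonlinear independent component analysis: Existence and uniqueness results,'' \emph{Neural Networks}, vol. 12, pp. 429--439, 1999.
\bibitem{Loc} F. Locatello et al., ``Challenging common assumptions in the unsupervised learning of disentangled representations,'' in \emph{Proc. ICML}, 2019.
\bibitem{Khe} I. Khemakhem, D. P. Kingma, R. Monti, and A. Hyv\"arinen, ``Variational autoencoders and nonlinear ICA: A unifying framework,'' in \emph{Proc. AISTATS}, 2020.
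\bibitem{WBC} Y. Wang, D. Blei, and J. P. Cunningham, ``Posterior collapse and latent variable non-identifiability,'' in \emph{Proc. NeurIPS}, 2021.
\bibitem{Kiv} B. Kivva, G. Rajendran, P. Ravikumar, and B. Aragam, ``Identifiability of deep generative models without auxiliary information,'' in \emph{Proc. NeurIPS}, 2022, arXiv:2206.10044.
\bibitem{Wu} P. Wu, ``Beyond ICA: Identifiability by symmetry breaking,'' arXiv:2607.23182, 2026.
\bibitem{MH} I. Manring and K. Huang, ``Kinks vs. smoothness: Identifiability of real analytic nICA for Laplace-like sources,'' arXiv:2609.21926, 2026.
\bibitem{CLLZ} S. Chen, J. Li, Y. Li, and A. R. Zhang, ``Learning polynomial transformations,'' arXiv:2204.04209, 2022.
\bibitem{Fef} C. Fefferman, ``Reconstructing a neural net from its output,'' \emph{Rev. Mat. Iberoamericana}, vol. 10, pp. 507--555, 1994.
\bibitem{VB1} V. Vla\v{c}i\'c and H. B\"olcskei, ``Neural network identifiability for a family of sigmoidal nonlinearities,'' arXiv:1906.06994, 2019.
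\bibitem{VB2} V. Vla\v{c}i\'c and H. B\"olcskei, ``Affine symmetries and neural network identifiability,'' \emph{Adv. Math.}, vol. 376, 2021, arXiv:2006.11727.
\bibitem{Ax} J. Ax, ``On Schanuel's conjectures,'' \emph{Ann. of Math.}, vol. 93, pp. 252--268, 1971.
\bibitem{Kir} J. Kirby, ``The theory of the exponential differential equations of semiabelian varieties,'' \emph{Selecta Math.}, vol. 15, pp. 445--486, 2009.
\bibitem{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, and J. Nagloo, ``A differential approach to Ax--Schanuel, I,'' arXiv:2102.03384, 2021.
\bibitem{DS} P. Diaconis and M. Shahshahani, ``On nonlinear functions of linear combinations,'' \emph{SIAM J. Sci. Statist. Comput.}, vol. 5, pp. 175--191, 1984.
\bibitem{Wil} A. J. Wilkie, ``A theorem of the complement and some new o-minimal structures,'' \emph{Selecta Math.}, vol. 5, pp. 397--421, 1999.
\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.
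\bibitem{Com} P. Comon, ``Independent component analysis, a new concept?'' \emph{Signal Processing}, vol. 36, pp. 287--314, 1994.
\bibitem{Ros} M. Rosenlicht, ``On Liouville's theory of elementary functions,'' \emph{Pacific J. Math.}, vol. 65, pp. 485--492, 1976.
\end{thebibliography}

\section*{Appendix: proofs of auxiliary results}

We follow Ax's method \cite{Ax}. For fields $F\subset K$ of characteristic zero, let $\Omega_{K/F}$ be the space of K\"ahler differentials. These are algebraic objects; for instance, $\dd(e^v)$ and $e^v\dd v$ differ in general. Elements of $K$ are algebraically independent over $F$ exactly when their differentials are linearly independent. Derivations of $K$ over $F$ correspond to $K$-linear maps on $\Omega_{K/F}$. We use two further facts.

\begin{enumerate}
\item[(R)] (\cite{Ax}, \cite[Prop.~4]{Ros}) Let $c_1,\dots,c_r\in F$ be linearly independent over $\Q$, and let $u_j\in K^\times$ and $w\in K$. If $\sum_jc_j\,\dd u_j/u_j+\dd w=0$ in $\Omega_{K/F}$, then $w$ and all $u_j$ are algebraic over $F$.
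\item[(C)] Let $\C\subset K\subset\cM$ be a field stable under the $\partial_k$. A subspace of $K^N$ that is stable under the $\partial_k$, acting coordinatewise, has a basis in $\C^N$.
\end{enumerate}
To prove (C), take the basis in reduced row echelon form. The derivatives of its vectors lie in the subspace and vanish at all pivot positions, so they are zero.

For $v\in\mm$ put $\omega_v=e^{-v}\dd(e^v)-\dd v$. This form is closed, depends $\Q$-linearly on $v$, and satisfies $\omega_v(\partial_k)=0$. The Lie derivative along $\partial_k$, given by $L_k(u\,\dd w)=(\partial_ku)\,\dd w+u\,\dd(\partial_kw)$, annihilates all $\omega_v$ and all $\dd y_l$. Any $\C$-linear combination of forms $\omega_v$, $v\in V$, can be rewritten as $\sum_jc_j\omega_{v_j}$ with $v_j\in V$ and with the $c_j$ linearly independent over $\Q$. We call this its \emph{reduced form}.

\begin{proof}[Proof of Lemma \ref{lem:ax}]
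We show that $\dd y_1,\dots,\dd y_d$ and the $\omega_v$, for $v$ in a basis of $V$, are linearly independent in $\Omega_{\cM/\C}$. As these forms come from $\Omega_{K_V/\C}$, the lemma follows.

Evaluating a linear relation at the $\partial_k$ shows that it involves no $\dd y_k$. Applying the $L_k$ shows that the space of relations is stable under the $\partial_k$. If this space is nonzero, then by (C) there is a nontrivial relation over $\C$. In its reduced form some $v_j$ is nonzero. By (R), $e^{v_j}$ is constant, which is impossible for a nonzero element of $\mm$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:der}]
(i) By the preceding proof and self-sufficiency, the $\dd y_k$ and the $\omega_v$, for $v$ in a basis of $V$, form a basis of $\Omega_{K_V/\C}$. A derivation $K_V\to\cM$ is thus determined by its values on this basis, which can be prescribed freely. It maps $K_V$ into itself if these values lie in $K_V$. Condition \eqref{eq:xi} prescribes the values $0$ and $\lambda(v)$, and the $\partial_k$ also have constant values. If $\vartheta,\vartheta'$ are two of these derivations and $\omega$ is a basis form, then $\dd\omega=0$ gives
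\[
\omega([\vartheta,\vartheta'])=\vartheta(\omega(\vartheta'))-\vartheta'(\omega(\vartheta))=0 .
\]
So the derivations commute.

(ii) A basis of $H^\perp$ provides $\dim V-\dim H$ derivations of $K_V$ over the common kernel, and they are linearly independent over $K_V$.

(iii) If $V$ and $V'$ are self-sufficient, the differentials of the compositum $K_{V+V'}$ are spanned by the $\dd y_k$ and the $\omega_v$, $v\in V+V'$. Hence $\td K_{V+V'}\le d+\dim(V+V')$. If $q\in K_V\cap\mm$ and $q\notin V$, then $K_{V+\Q q}$ is algebraic over $K_V(e^q)$, so its transcendence degree is at most $d+\dim V+1$. The statement on restrictions follows from uniqueness in (i).

(iv) The space $V+\sum_i\Q q_i$ is self-sufficient. Choose a functional $\lambda$ on it that vanishes on $V$ and takes distinct values at the $q_i$. Then $\xi_\lambda$ vanishes on $K_V$, so it is $K_V$-linear. The $e^{q_i}$ are eigenvectors with the distinct eigenvalues $\lambda(q_i)$.
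\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hull}]
Let $K=K_V$, and let $F\subset K$ be the common kernel of the $\xi_\lambda$, $\lambda\in H^\perp$. This field contains $\C(y,p)$, is algebraically closed in $K$, and is stable under the $\partial_k$. The set $H'=\{v\in H:e^v\in F\}$ is a $\Q$-subspace of $H$.

The kernel $K\,\dd F$ of $\Omega_{K/\C}\to\Omega_{K/F}$ contains the $\dd y_k$ and is stable under the $L_k$. In the basis used in the preceding proof, $L_k$ acts by differentiating coordinates. By (C), $K\,\dd F$ is spanned by the $\dd y_k$ and by certain $\C$-linear combinations of the $\omega_v$.

Let $\sum_jc_j\omega_{v_j}$ be one of these combinations, in reduced form. By (R), $e^{v_j}\in F$. For $\lambda\in H^\perp$, evaluation at $\xi_\lambda$ gives $\sum_jc_j\lambda(v_j)=0$, so each rational number $\lambda(v_j)$ is zero. Thus $v_j\in H'$.

It follows that $\dd p$ is a combination of the $\dd y_k$ and the $\omega_v$ with $v\in H'$. So $\xi_\lambda p=0$ for all $\lambda\in H'^\perp$, and the definition of $H$ gives $H'=H$. By \eqref{eq:xi}, we then also have $H\subset F$. Therefore $K_H\subset F$, and Lemma \ref{lem:der}(ii) gives $\td K_H\le d+\dim H$.
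\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:erf}]
In $\Omega_{\cM/\C}$ put
\[
\omega_j=\omega_{v_j}=\frac{\dd(\varphi(a_j))}{\varphi(a_j)}+a_j\,\dd a_j,\qquad \theta_j=\dd(\Phi(a_j))-\varphi(a_j)\,\dd a_j-\Phi(a_j)\,\omega_j .
\]
Direct computation gives $\theta_j(\partial_k)=0$ and $\dd\theta_j=\omega_j\wedge\theta_j$. By Cartan's formula, $L_k\theta_j=0$. Let $\Omega_V$ be the $\cM$-span of the $\omega_v$, $v\in V$. No $\dd y_k$ can occur in a relation among the $\dd y_k$, $\omega_v$, and $\theta_j$, as evaluation at the $\partial_k$ shows. By the proof of Lemma \ref{lem:ax}, it therefore suffices to show that the $\theta_j$ are linearly independent modulo $\Omega_V$.

Suppose not. After discarding and renumbering indices, we may assume that $\theta_1,\dots,\theta_r$ is a minimal dependent set modulo $\Omega_V$. By (C), there is a relation
\begin{equation}\label{eq:theta}
\sum_jc_j\theta_j+\omega=0,
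\end{equation}
where all $c_j\in\C\setminus\{0\}$ and $\omega$ is a $\C$-linear combination of the $\omega_v$. Take the exterior derivative of \eqref{eq:theta}, and subtract the wedge product of $\omega_1$ with \eqref{eq:theta}. This gives
\[
\sum_{j\ge2}c_j(\omega_j-\omega_1)\wedge\theta_j-\omega_1\wedge\omega=0 .
\]
As $\theta_2,\dots,\theta_r$ are independent modulo $\Omega_V$, we get $\omega_j=\omega_1$ for all $j$, and $\omega=c\,\omega_1$ for some $c\in\C$. Hence all $v_j$ are equal to one nonzero germ $v$. So $a_j^2=\kappa_j-2v$ with constants $\kappa_j$, which are distinct because $a_j\ne\pm a_l$.

Put $G=e^{-v}\big(\sum_jc_j\Phi(a_j)-c\big)$ and $\gamma_j=c_j\varphi(a_j(y_0))\ne0$. Then \eqref{eq:theta} becomes
\[
\dd G+G\,\dd v=\sum_j\gamma_j\,\dd a_j=-\sum_j\frac{\gamma_j}{a_j}\,\dd v .
\]
Thus $\dd G$ is a multiple of $\dd v$, so $G$ is algebraic over $\C(v)$. On the compact Riemann surface of the field $\C(v,G,a_1,\dots,a_r)$ we have
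\[
\frac{\dd G}{\dd v}+G=-\sum_j\frac{\gamma_j}{\sqrt{\kappa_j-2v}} .
\]
Near a point over $v_0\in\C$, the right side is $O(|v-v_0|^{-1/2})$, whereas a pole of $G$ would make the left side grow faster than $|v-v_0|^{-1}$. Near a point over $v=\infty$, the right side tends to zero, whereas a pole of $G$ would make the left side unbounded. So $G$ has no poles and is constant. But the $\kappa_j$ are distinct, so the right side has a pole over $v=\kappa_1/2$. This is a contradiction.
\end{proof}

\end{document}
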